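\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\WK}{WK^{\textup{\'et}}_{2i}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[[#1]]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
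\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Codescent of \'etale wild kernels in arbitrary $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
Let $F_\infty/F$ be a uniform $p$-adic Lie extension of a number field, of dimension $d$ and ramified at finitely many primes. Lim estimated the kernels and cokernels of the codescent maps of the \'etale wild kernels $\WK$ for four families of such extensions. We treat every such extension. In the dual formulation, the kernel at level $n$ has $p$-exponent $\kappa n+O(1)$ for an explicit integer $\kappa$. The cokernel obeys Lim's bounds for all but finitely many $i$, and for every $i$ if the extension comes from geometry. The bound $O(np^{(d-2)n})$ is attained for every odd $p$ and every $d\geq 2$, and for the excluded $i$ the cokernel can be infinite. As an application, we characterize Greenberg's conjecture and its noncommutative analogue by the growth of wild kernels, without assuming that $\mu=0$.
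\end{abstract}

\section{Introduction}

Fix a prime $p$ and a number field $F$, taken to be totally imaginary if $p=2$. For $i\geq1$, the \'etale wild kernel $\WK(F)$ is the kernel of
\[ H^2\big(G_S(F),\Zp(i+1)\big)\lra\bigoplus_{v\in S}H^2\big(F_v,\Zp(i+1)\big), \]
where $S$ is a finite set of primes containing those above $p$ and infinity. This finite group is a higher analogue of the $p$-class group. Its behaviour in the cyclotomic tower goes back to Schneider \cite{Sc}, and its codescent in finite extensions was studied by Kolster and Movahhedi \cite{KM}.

Let $F_\infty/F$ be a Galois extension, ramified at finitely many primes, whose group $G$ is a uniform pro-$p$ group of dimension $d\geq1$. Let $F_n$ be the fixed field of $G_n=G^{p^n}$. The Pontryagin dual of $\WK(F_n)$ is the fine Selmer group $R_i(F_n)$ of $\Qp/\Zp(-i)$, and the codescent map is dual to the restriction map
\[ r_n:R_i(F_n)\lra R_i(F_\infty)^{G_n}. \]
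Lim \cite[Propositions 4.2--4.5 and 4.9]{Li} showed that its kernel and cokernel are bounded when $d=1$. For $d\geq2$ he proved
\begin{equation}\label{lim}
\ord_p(\ker r_n)=O(n),\qquad \ord_p(\coker r_n)=O(np^{(d-2)n})
\end{equation}
for multi-False-Tate extensions, for $GL_2$-extensions of elliptic curves without complex multiplication, and for their composita. He also treated $\Zp^d$-extensions, where the second bound becomes $O(p^{(d-1)n})$ if a decomposition group has dimension one. Here $\ord_pB=\log_p|B|$. His proofs are specific to each family, and he points out that he has no unified argument. Kundu and Lim \cite{KL} treat fine Selmer groups of abelian varieties over similar families. We know of no later estimate for wild kernels in other extensions.

It is natural to ask whether these bounds hold for every $F_\infty$, and whether they are optimal. Our answer has four parts.
\begin{enumerate}
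\item For every $F_\infty$ and every $i$, we have $\ord_p(\ker r_n)=\kappa n+O(1)$ (Theorem \ref{kernel}). If $\mu_{p^\infty}\subseteq F_\infty$, then $\kappa$ is the largest dimension of a quotient of $\Gal(F_\infty/F^\cyc)$ in which all decomposition groups have finite image. For the $GL_2$-extensions $\kappa=0$, so the kernel is in fact bounded.
\item For every $F_\infty$ with $d\geq2$, and all $i$ outside an explicit finite set, $\ord_p(\coker r_n)$ is $O(p^{(d-1)n})$. It is $O(np^{(d-2)n})$ if $\mu_{p^\infty}\subseteq F_\infty(\mu_p)$. Theorem \ref{cokernel} gives a finer bound in terms of the decomposition groups.
\item No $i$ is excluded if $F_\infty$ is abelian, is cut out by the \'etale cohomology of algebraic varieties, or is a compositum of such extensions (Theorem \ref{geometric}). This covers all of Lim's families.
\item The bound $O(np^{(d-2)n})$ is attained by a multi-False-Tate extension for every odd $p$, every $d\geq 2$ and every $i$ (Proposition \ref{sharp}). The excluded set cannot be dispensed with: for every $p$ and $i$ there is an extension with $d=2$ in which all the cokernels are infinite (Proposition \ref{counter}).
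\end{enumerate}

Like Lim, we start from the control diagram of Mazur and Greenberg. Greenberg \cite{Gr}, following Serre \cite{Se}, used Lie algebra cohomology to prove that its error terms are finite. To find their size we work with Lie lattices instead. Passing from $G$ to $G_n$ multiplies the differential of the Chevalley--Eilenberg complex by $p^n$, and the integral Lazard isomorphism of Huber, Kings and Naumann \cite{HKN} carries this over to group cohomology.

We then turn to growth. In any $F_\infty$, the $p^k$-ranks of $\WK(F_n)$ determine the dimension of $\varprojlim\WK(F_n)$ (Theorem \ref{ranks}). This yields a criterion for Greenberg's conjecture and its noncommutative analogue (Corollary \ref{greenberg}). For the $GL_2$-extensions, \cite[Corollary 5.8]{Li} gives one implication only, and assumes Iwasawa's $\mu$-conjecture. Under that conjecture we also prove two results on the order of the whole wild kernel, rather than of its $p^n$-torsion (Theorem \ref{whole} and Proposition \ref{most}).

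Two things are not achieved. We do not find the exact growth of $\coker r_n$ in each individual extension. For fixed $i$ and general noncommutative $G$, we do not obtain an asymptotic formula for $\ord_p\WK(F_n)$ itself.

Section \ref{sec2} contains the estimates for uniform groups, and Section \ref{sec3} the arithmetic background. The codescent theorems are proved in Section \ref{sec4} and the growth results in Section \ref{sec5}. Section \ref{sec6} gives the examples. Implied constants never depend on $n$, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.

\section{Uniform pro-$p$ groups}\label{sec2}

Put $q=p$ for odd $p$, and $q=4$ for $p=2$. Let $G$ be a uniform group of dimension $d\geq 1$, that is, a finitely generated torsion-free pro-$p$ group with $[G,G]\subseteq G^q$. By \cite[Chapter 9]{DSMS}, $G=\exp\cL$ for a $\Zp$-Lie lattice $\cL$ with $[\cL,\cL]\subseteq q\cL$, and $G_n=\exp(p^n\cL)$. Write $\g=\Qp\cL$. By Lazard, $H^k(G,\Fp)$ has dimension $\binom dk$. Hence, for a finite $p$-primary $G$-module $B$,
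\begin{equation}\label{finitecoh}
\ord_pH^k(G,B)\leq\tbinom dk\ord_pB.
\end{equation}

For a finitely generated $\Zp$-module $M$, let $\rk_kM=\dim_{\Fp}p^{k-1}M/p^kM$ be its $p^k$-rank. This is the minimal number of generators of $p^{k-1}M$, so it does not increase on passing to a subquotient. If $M/M'$ is generated by $e$ elements, then $\rk_kM\leq\rk_kM'+e$. Also $\ord_p(M/p^nM)=\sum_{k\leq n}\rk_kM$.

\begin{lemma}\label{subgroup}
Let $D\subseteq G$ be a closed subgroup with Lie algebra $\mathfrak d$ of dimension $t$. Then $U=\exp(\mathfrak d\cap\cL)$ is uniform and contains $D$ as an open subgroup. For $n\gg0$ we have $D\cap G_n=U^{p^n}$ and $[G:G_nD]=[U:D]\,p^{(d-t)n}$.
\end{lemma}

\begin{proof}
Brackets of elements of $\mathfrak d\cap\cL$ lie in $\mathfrak d\cap q\cL=q(\mathfrak d\cap\cL)$, so $U$ is uniform. We have $\log D\subseteq\mathfrak d$, so $D\subseteq U$, and the two groups have the same Lie algebra. Finally, $U\cap G_n=U^{p^n}$ has index $p^{tn}$ in $U$ and lies in $D$ for $n\gg0$.
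\end{proof}

\subsection{Estimates on cohomology groups}

Let $\psi:G\to\Zp^\times$ be a continuous character with infinite image. Let $T$, $V$ and $A$ denote $\Zp$, $\Qp$ and $\Qp/\Zp$ with $G$ acting by $\psi^{-1}$. Put $\h=\ker d\psi$ and $\cH=\h\cap\cL$. Choose $x$ with $\cL=\Zp x\oplus\cH$, and set
\[ \Theta=\ad x+d\psi(x)\in\mathrm{End}(\h),\qquad J=\tfrac12[\cH,\cH]+\Theta\cH\subseteq\cH,\qquad H_n=\exp(p^n\cH). \]

\begin{lemma}\label{H1}
\begin{enumerate}
\item[(a)] For $n\geq1$, restriction gives $H^1(G_n,A)\cong\Hom_{G_n}(H_n,A)$.
\item[(b)] For $n\gg0$, the rule $f_\phi(\exp(p^ny))=\phi(y)$ defines an injection
\[ (\cH/p^nJ)^\vee\lra\Hom_{G_n}(H_n,A),\qquad \phi\mapsto f_\phi. \]
It is bijective if $p$ is odd, and its image has index at most $2^d$ if $p=2$.
\item[(c)] The space $H^1(\g,V)$ is dual to $\h/\Qp J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\gamma=\exp x$. For $n\geq1$ we have $\psi(G_n)\subseteq1+q\Zp$. So $H_n$ is the kernel of $\psi$ on $G_n$, and $G_n/H_n\cong\Zp$ is generated by $\gamma^{p^n}$. Since $\gamma^{p^n}-1$ is surjective on $A$, both $H^1(G_n/H_n,A)$ and $H^2(G_n/H_n,A)$ vanish. Now apply inflation-restriction.

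(b) Put $M=p^n\cH$ and $M'=[M,M]$. A $k$-fold bracket of elements of $M$ lies in $p^{n(k-2)}M'$, and the denominators in degree $k$ of the Campbell--Hausdorff series have valuation $O(k)$. So for $n\gg0$ and $y,z\in M$,
\[ \log(e^ye^z)\equiv y+z+\tfrac12[y,z],\qquad \log[e^y,e^z]\equiv[y,z]\pmod{pM'}. \]
By the second congruence, the commutators of $H_n$ lie in the uniform group $\exp M'$ and generate its Frattini quotient. Hence $[H_n,H_n]=\exp M'$. By the first, $\log$ induces a surjective homomorphism $H_n^{\mathrm{ab}}\to M/\frac12M'$. Its kernel has order $[\frac12M':M']$, which is $1$ for odd $p$ and at most $2^d$ for $p=2$. Thus the $f_\phi$ with $\phi(\frac12p^n[\cH,\cH])=0$ form a subgroup of this index in $\Hom(H_n,A)$.

Such an $f_\phi$ is $G_n$-equivariant if and only if $\phi$ vanishes on the image of $\psi(\gamma)^{p^n}\mathrm{Ad}(\gamma)^{p^n}-1=\exp(p^n\Theta)-1$. This operator is $p^n\Theta$ times an automorphism of $\cH$, so its image is $p^n\Theta\cH$.

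(c) A cocycle is a linear form $f$ on $\g$ with $f([y,z])=d\psi(z)f(y)-d\psi(y)f(z)$, and the coboundaries are the multiples of $d\psi$. So restriction to $\h$ identifies $H^1(\g,V)$ with the forms that vanish on $[\h,\h]+\Theta\h$.
\end{proof}

\begin{lemma}\label{orders}
For all $k$ and $n$, the space $H^k(G_n,A)[p]$ has dimension at most $\binom dk$. Moreover, for $n\gg0$:
\begin{enumerate}
\item[(a)] $\ord_p\big(H^1(G_n,A)[p^n]\big)\leq(d-1)n+O(1)$;
\item[(b)] if $H^1(\g,V)=0$, then $\ord_pH^1(G_n,A)=(d-1)n+O(1)$;
\item[(c)] if $H^2(\g,V)=0$, then $\ord_pH^2(G_n,A)\leq\binom d2n+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H^k(G_n,A)[p]$ is a quotient of $H^k(G_n,\Fp)$. Parts (a) and (b) follow from Lemma \ref{H1}, as $\cH$ has rank $d-1$.

For (c) we use \cite[Theorem 3.3.3]{HKN}: if a uniform group acts on a finite free $\Zp$-module $M$ through $1+q\,\mathrm{End}(M)$, then its continuous cohomology with coefficients in $M$ is isomorphic to that of its Lie lattice. Thus $H^*(G_n,T)\cong H^*(p^n\cL,T)$ for $n\geq1$. If $(C^\bullet,\partial)$ is the Chevalley--Eilenberg complex of $(\cL,T)$, then that of $(p^n\cL,T)$ is isomorphic to $(C^\bullet,p^n\partial)$. Therefore $H^2(G_n,V)=0$, and $H^2(G_n,A)$ is the torsion subgroup of $H^3(G_n,T)$. This is the torsion subgroup of $C^3/p^n\partial C^2$, whose $p$-exponent is $n\rank(\partial C^2)+O(1)$. Finally, $C^2$ has rank $\binom d2$.
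\end{proof}

\subsection{Estimates on coinvariants}\label{coinv}

Let $\Lambda=\Zp\ps G$, with maximal ideal $\m$, and let $I_n$ be the kernel of $\Lambda\to\Zp[G/G_n]$. For a finitely generated module $M\neq0$, put
\[ \dim M=d+1-\min\{j:\Ext^j_\Lambda(M,\Lambda)\neq0\}, \]
and put $\dim0=0$. Thus $M$ is pseudo-null if and only if $\dim M\leq d-1$.

We recall some facts from \cite[\S3]{V1}. The dimension does not change when $G$ is replaced by $G_1$. After this replacement, $\gr_\m\Lambda$ is a polynomial ring over $\Fp$ in the symbols of $p$ and $g_1-1,\dots,g_d-1$, where the $g_j$ generate $G$, and $\dim M$ is the Krull dimension of $\gr_\m M$. We need the following standard consequences, of which the first and last are stated after the replacement.
\begin{enumerate}
\item[(D1)] If $M\neq0$, then $\ord_p(M/\m^tM)\asymp t^{\dim M}$ as $t\to\infty$.
\item[(D2)] If $N\subseteq M$, then $\dim M=\max(\dim N,\dim M/N)$.
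\item[(D3)] If $M\neq0$ has no $p$-torsion, then $\dim M/pM=\dim M-1$.
\item[(D4)] If $N\subseteq M$, there is $b$ with $N\cap\m^tM\subseteq\m^{t-b}N$ for all $t\geq b$.
\end{enumerate}
In (D3), the inequality $\leq$ comes from the additivity of multiplicities, and the other from $\ord_p(M/\m^tM)\leq t\ord_p\big(M/(p,\m^t)M\big)$. For (D4), which is the Artin--Rees property, lift finitely many generators of the graded module of $N$ for the induced filtration, and use completeness.

The case $N=M$ of the next lemma is due to Emerton and Pa\v{s}k\=unas \cite{EP}.

\begin{lemma}\label{image}
Let $N\subseteq M$ be finitely generated $\Lambda$-modules with $N\neq0$ and $pN=0$. Then the image of $N$ in $M_{G_n}$ has $\Fp$-dimension $\asymp p^{n\dim N}$.
\end{lemma}

\begin{proof}
We may replace $G$ by $G_1$. The graded ring of $\Fp[G/G_n]$ is a quotient of $\Fp[X_1,\dots,X_d]/(X_1^{p^n},\dots,X_d^{p^n})$. Hence
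\begin{equation}\label{nilp}
\m^{dp^n}\subseteq I_n+p\Lambda.
\end{equation}
So the image is a quotient of $N/\m^{dp^n}N$, and (D1) gives the upper bound.

Choose $a\geq1$ with $p^aM[p^\infty]=0$. Then $N\cap p^aM=0$, so for the lower bound we may replace $M$ by $M/p^aM$. As $p^a$ divides $\binom{p^n}{j}$ for $0<j<p^{n-a}$, expanding $g^{p^n}-1$ in powers of $g-1$ gives $I_nM\subseteq\m^{p^{n-a}}M$. By (D4), the image of $N$ surjects onto $N/\m^{p^{n-a}-b}N$. Apply (D1) again.
\end{proof}

Now let $d\geq2$, and let $H$ be a closed normal subgroup with $G/H\cong\Zp$. Then $H$ is uniform of dimension $d-1$. Put $H_n=H^{p^n}$, and $G_{n,m}=H_nG_m$ for $m\geq n$. Harris's theorem (\cite[Theorem 1.10]{Ha}, see also \cite{BLLS}) states that for $R=\Zp$ or $\Fp$, and a finitely generated $R\ps H$-module $M$ of rank $\rho$, the $R$-rank of $M_{H_n}$ is $\rho p^{(d-1)n}+O(p^{(d-2)n})$.

Suppose that $R=\Zp$ and that $p^aM$ has no $p$-torsion. Then $p^aM/p^{a+1}M$ has rank $\rho$ over $\Fp\ps H$ \cite[Corollary 1.10]{Ho}. Its $H_n$-coinvariants surject onto $p^aM_{H_n}/p^{a+1}M_{H_n}$. Hence
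\begin{equation}\label{harris}
\rk_{a+1}M_{H_n}\leq\rho p^{(d-1)n}+O(p^{(d-2)n}),\qquad \rk_1M_{H_n}=O(p^{(d-1)n}).
\end{equation}

\begin{lemma}\label{step}
Let $M$ be a $\Lambda$-module which is finitely generated of rank $\rho$ over $\Zp\ps H$. Assume that every $M_{G_{n,m}}$ is finite. Then there is $c$ such that, uniformly for $m\geq n+c$,
\[ \ord_pM_{G_{n,m+1}}-\ord_pM_{G_{n,m}}=\rho p^{(d-1)n}+O(p^{(d-2)n}). \]
\end{lemma}

\begin{proof}
Let $\gamma\in G$ lift a generator of $G/H$. Put $\omega_m=\gamma^{p^m}-1$ and $M_n=M_{H_n}$, so that $M_{G_{n,m}}=M_n/\omega_mM_n$.

Let $\mathfrak n$ be the maximal ideal of $\Fp\ps H$, and put $\bar M=M/pM$. The element $\gamma$ acts trivially on $\mathfrak n/\mathfrak n^2=H/H^p$, and some power $\gamma^{p^b}$ acts trivially on the finite group $\bar M/\mathfrak n\bar M$. So $\omega_b\mathfrak n^t\bar M\subseteq\mathfrak n^{t+1}\bar M$ for all $t$, and $\omega_{b+s}\bar M=\omega_b^{p^s}\bar M\subseteq\mathfrak n^{p^s}\bar M$. As in \eqref{nilp}, the last module vanishes in $M_n/pM_n$ once $p^s\geq dp^n$. Thus $\omega_mM_n\subseteq pM_n$ for $m\geq n+c_0$, with $c_0$ independent of $n$.

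The element $\nu_m=\omega_{m+1}/\omega_m$ lies in $p+\omega_m\Z[\omega_m]$. So $\nu_mM_n\subseteq pM_n$ and $\omega_{m+1}M_n\subseteq p\,\omega_mM_n$ for these $m$. Fix $a\geq2$ as in \eqref{harris}. For $m\geq n+c_0+a$ we obtain $N:=\omega_mM_n\subseteq p^aM_n$. Then $\nu_mM_n+p^2M_n=pM_n$, so $\nu_mM_n=pM_n$ by Nakayama's lemma, and $\omega_{m+1}M_n=pN$. The difference in question is therefore $\rk_1N$. Since $N$ has finite index in $M_n$,
\[ \rank_{\Zp}M_n\leq\rk_1N\leq\rk_{a+1}M_n. \]
Harris's theorem and \eqref{harris} finish the proof.
\end{proof}

\section{Arithmetic preliminaries}\label{sec3}

From now on, $F_\infty/F$ is as in the introduction, and $S$ also contains the ramified primes. Let $\chi$ be the cyclotomic character. Put
\[ \psi=\chi^i,\qquad V=\Qp(-i),\qquad A=\Qp/\Zp(-i), \]
and write $A(K)$ for the invariants of $A$ over a field $K$. For a finite prime $w$ of $F_\infty$, let $G_w$ be its decomposition group and $\g_w$ the Lie algebra of $G_w$. For each finite $v\in S$, we fix $w\mid v$ and write $\g_v=\g_w$ and $d_v=\dim\g_v$. Archimedean primes contribute nothing under our assumption on $F$, and we ignore them.

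\subsection{\'Etale wild kernel}

Let $K/F$ be a finite subextension of $F_\infty$. The group $H^2(G_S(K),\Zp(i+1))$ is finite (\cite{So}, see \cite[\S3.2]{Li}). By Poitou--Tate duality \cite[\S8.6]{NSW}, the dual of $\WK(K)$ is the finite group
\[ R_i(K)=\ker\Big(H^1(G_S(K),A)\lra\bigoplus_{u\mid S}H^1(K_u,A)\Big), \]
and there is an exact sequence
\begin{equation}\label{PT}
0\to\WK(K)\to H^2\big(G_S(K),\Zp(i+1)\big)\to\bigoplus_{u\mid S}A(K_u)^\vee\to A(K)^\vee\to0.
\end{equation}
The group $R_i(F_\infty)=\varinjlim R_i(K)$ consists of the classes in $H^1(G_S(F_\infty),A)$ that are trivial at every prime above $S$. Its dual is $Y=\varprojlim\WK(K)$.

\subsection{Iwasawa cohomology groups}

The inverse limit of \eqref{PT} is an exact sequence
\begin{equation}\label{PTinfty}
0\lra Y\lra Z\lra P\lra B\lra0.
\end{equation}
Here $B=A(F_\infty)^\vee$, and $P$ is the sum over $v\in S$ of the modules induced from $G_w$ to $G$ by $A(F_{\infty,w})^\vee$. The $\Gal(F_\infty/K)$-coinvariants of $Z$, $P$ and $B$ are the last three terms of \eqref{PT}. For $P$ and $B$ this is clear by duality. For $Z$ it holds because $G_S(F)$ has $p$-cohomological dimension at most $2$ (see \cite{LiK}). In particular, $Z$ and $Y$ are finitely generated over $\Lambda$.

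The codescent map $Y_{G_n}\to\WK(F_n)\subseteq Z_{G_n}$ has image $Y/(Y\cap I_nZ)$ and is dual to $r_n$. Hence
\begin{equation}\label{dual}
(\coker r_n)^\vee=(Y\cap I_nZ)/I_nY.
\end{equation}

\subsection{Greenberg's conjecture}\label{GC}

Suppose that $F_\infty$ contains the cyclotomic $\Zp$-extension $F^\cyc$, and put $H=\Gal(F_\infty/F^\cyc)$. Let $X(F_\infty)$ be the Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ in which all finite primes split completely. Greenberg's conjecture, in the form used in \cite{Li}, says that $X(F_\infty)$ is pseudo-null when $F_\infty$ is the compositum $\widetilde F$ of all $\Zp$-extensions of $F$. The same assertion for other $F_\infty$ is its noncommutative analogue, which can fail \cite{HS}.

If $\mu_q\subseteq F$, or if $\varphi(q)\mid i$, then $A(F_\infty)=A$. In this case $R_i(F_\infty)=\Hom(X(F_\infty),A)$, so $Y\cong X(F_\infty)(i)$; compare \cite[Lemma 3.10]{Li}. If Iwasawa's $\mu$-conjecture holds for $F(\mu_p)^\cyc$, then $Y$ is finitely generated over $\Zp\ps H$ \cite[Lemmas 3.7 and 3.8]{Li}.

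\subsection{Exceptional twists}

The group $A(F_\infty)$ is infinite if and only if $\psi$ factors through $G$. The same holds for $A(F_{\infty,w})$ and $G_w$. In these cases $\psi$ has infinite image on every open subgroup, so the results of Section \ref{sec2} apply. Put
\begin{align*}
S_0&=\{v\in S: A(F_{\infty,w})\text{ is finite and nonzero, and }d_v\geq1\},\\
S_1&=\{v\in S: A(F_{\infty,w})\text{ is infinite, and }d_v\geq2\}.
\end{align*}
If $\mu_{p^\infty}\subseteq F_\infty(\mu_p)$, then $\psi$ has order prime to $p$ over $F_{\infty,w}$. So $A(F_{\infty,w})$ is $0$ or $A$, and $S_0$ is empty.

\begin{defn}
The integer $i\geq1$ is \emph{exceptional} for $F_\infty/F$ if $A(F_\infty)$ is infinite and $H^2(\g,V)\neq0$, or if $H^1(\g_v,V)\neq0$ for some $v\in S_1$ above $p$.
\end{defn}

\begin{lemma}\label{few}
At most $\binom d2+\sum_{v\mid p}d_v$ integers are exceptional. If $v\in S_1$ does not divide $p$, then $H^1(\g_v,V)=0$ for every $i\geq 1$.
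\end{lemma}

\begin{proof}
Suppose that $A(F_\infty)$ is infinite for some $i$. Then $d\chi$ is defined on $\g$, and we fix $x\in\g$ with $d\chi(x)=1$. It acts as zero on $H^2(\g,V)$. On the other hand, it acts invertibly on $\Hom(\bigwedge^2\g,V)$ unless $-i$ is an eigenvalue of $\ad x$ on $\bigwedge^2\g$. The same argument applies to $H^1(\g_v,V)$, and this proves the first claim.

If $v\in S_1$ does not divide $p$, then $d_v=2$ and $\ker d\chi\subset\g_v$ is the Lie algebra of tame inertia. Any $x\in\g_v$ acts on it by $d\chi(x)$. So $\Theta=(1+i)\,d\chi(x)\neq0$ in Lemma \ref{H1}(c).
\end{proof}

\section{Codescent in $p$-adic Lie extensions}\label{sec4}

We use the control diagram of \cite[\S4]{Li}. Let $h_n$ be the restriction map $H^1(G_S(F_n),A)\to H^1(G_S(F_\infty),A)^{G_n}$, and let $g_n$ be the corresponding map on $\bigoplus_{u\mid S}H^1(F_{n,u},A)$. The snake lemma gives an exact sequence
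\begin{equation}\label{snake}
0\lra\ker r_n\lra\ker h_n\lra C_n\lra\coker r_n\lra\coker h_n,
\end{equation}
where $C_n$ is the intersection of $\ker g_n$ with the image of $H^1(G_S(F_n),A)$. By the Hochschild--Serre spectral sequence,
\begin{gather*}
\ker h_n=H^1(G_n,A(F_\infty)),\qquad \coker h_n\subseteq H^2(G_n,A(F_\infty)),\\
\ker g_n\cong\bigoplus_{v\in S}H^1\big(G_n\cap G_w,A(F_{\infty,w})\big)^{\oplus s_v(n)}.
\end{gather*}
Here $s_v(n)$ is the number of primes of $F_n$ above $v$. By Lemma \ref{subgroup}, for $n\gg0$ it equals $p^{(d-d_v)n}$ times a fixed positive integer.

\subsection{The kernel}

If $A(F_\infty)$ is finite, put $\kappa=0$. Otherwise, let $\h$, $\cH$ and $J$ be attached to $(G,\psi)$ as in Section \ref{sec2}, and put
\[ \mathcal N=\sum_w(\cH\cap\g_w),\qquad \kappa=\dim(\h/\Qp\mathcal N). \]
The sum is over \emph{all} primes $w$ of $F_\infty$ above $S$. So $\Qp\mathcal N$ is stable under conjugation and is an ideal of $\g$.

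\begin{theorem}\label{kernel}
For every $i\geq1$,
\[ \ord_p(\ker r_n)=\kappa n+O(1). \]
If $p$ is odd and $A(F_\infty)$ is infinite, then $\ker r_n\cong\big(\cH/(\mathcal N+p^nJ)\big)^\vee$ for $n\gg0$, and the error term is eventually constant.
\end{theorem}

\begin{proof}
If $A(F_\infty)$ is finite, then $\ker h_n$ is bounded by \eqref{finitecoh}. Suppose that $A(F_\infty)=A$. Since inflation is injective on $H^1$, the group $\ker r_n$ consists of the classes in $H^1(G_n,A)$ that vanish on $G_n\cap G_w$ for all $w$ above $S$.

These $G_w$ fall into finitely many conjugacy classes. So by Lemma \ref{subgroup}, for $n\gg0$ we have $G_n\cap G_w=\exp(p^n(\cL\cap\g_w))$ for all $w$ at once. Apply Lemma \ref{H1}(a) to $G$ and to the groups $\exp(\cL\cap\g_w)$. It identifies $\ker r_n$ with the group of $f\in\Hom_{G_n}(H_n,A)$ that vanish on every $\exp(p^n(\cH\cap\g_w))$. A homomorphism $f_\phi$ has this property if and only if $\phi(\mathcal N)=0$. By Lemma \ref{H1}(b), $\big(\cH/(\mathcal N+p^nJ)\big)^\vee$ is therefore a subgroup of $\ker r_n$. Its index is at most $2^d$, and is $1$ for odd $p$.

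Now $\ker r_n$ is finite, because $R_i(F_n)$ is. Hence the image $\bar J$ of $J$ has finite index in $\cH/\mathcal N$, which has rank $\kappa$. The index of $p^n\bar J$ in $\cH/\mathcal N$ is then a constant multiple of $p^{\kappa n}$ for $n\gg0$.
\end{proof}

\subsection{The cokernel}

\begin{theorem}\label{cokernel}
Put $\mathcal E(n)=1+\sum_{v\in S_0\cup S_1}p^{(d-d_v)n}$. If $i$ is not exceptional, then $\coker r_n$ is finite for every $n$, and
\[ \ord_p(\coker r_n)\leq\Big(\tbinom d2+\sum_{v\in S_1}(d_v-1)\,s_v(n)\Big)\,n+O(\mathcal E(n)). \]
For every $i\geq1$, the same bound holds for $(\coker r_n)[p^n]$, and $(\coker r_n)[p]$ has dimension $O(\mathcal E(n))$.
\end{theorem}

\begin{proof}
By \eqref{snake}, $\coker r_n$ is an extension of a subgroup of $H^2(G_n,A(F_\infty))$ by a subquotient of $\ker g_n$. Take $n$ large, and suppose first that $i$ is not exceptional. By \eqref{finitecoh} or Lemma \ref{orders}(c), the global term has $p$-exponent at most $\binom d2n+O(1)$.

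By Lemma \ref{subgroup}, the groups $G_n\cap G_w$ are the $p$-power subgroups of a fixed uniform group of dimension $d_v$, up to a shift of $n$. Consider $H^1(G_n\cap G_w,A(F_{\infty,w}))$.
\begin{itemize}
\item It vanishes if $d_v=0$ or $A(F_{\infty,w})=0$.
\item It vanishes if $d_v=1$ and $A(F_{\infty,w})=A$, by Lemma \ref{H1}(a).
\item It is bounded if $v\in S_0$, by \eqref{finitecoh}.
\item It has $p$-exponent $(d_v-1)n+O(1)$ if $v\in S_1$, by Lemmas \ref{few} and \ref{orders}(b).
\end{itemize}
Adding these contributions gives the bound. Finiteness for small $n$ follows, since the groups $R_i(F_\infty)^{G_n}$ increase with $n$.

For cofinitely generated $\Zp$-modules $C$, the quantity $\ord_pC[p^k]$ is subadditive in exact sequences and does not increase on passing to a subquotient. So the last two assertions follow in the same way from the first statement of Lemma \ref{orders} and from its part (a).
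\end{proof}

\begin{corollary}\label{simple}
Let $d\geq2$, and let $i$ be not exceptional. Then $\ord_p(\coker r_n)=O(p^{(d-1)n})$. If $\mu_{p^\infty}\subseteq F_\infty(\mu_p)$, or if no $v\in S$ has $d_v=1$, then
\[ \ord_p(\coker r_n)=O(np^{(d-2)n}). \]
\end{corollary}

For $d=1$, no $i$ is exceptional and the two theorems recover the boundedness proved in \cite[Proposition 4.2]{Li}.

\subsection{Extensions of geometric type}

\begin{defn}
We say that $F_\infty/F$ is \emph{of geometric type} if the adjoint representation of $\Gal(\bar F/F)$ on $\g$ satisfies the following conditions.
\begin{enumerate}
\item[(G1)] It is de Rham at every prime above $p$.
\item[(G2)] At almost all primes, the eigenvalues of geometric Frobenius are algebraic numbers whose complex absolute values are all at most $1$.
\end{enumerate}
\end{defn}

Abelian extensions are of geometric type, and the conditions pass to composita and subextensions. Suppose that $F_\infty$ is cut out by a representation $W$ which is de Rham above $p$, and which has a Galois-stable weight filtration with graded pieces pure at almost all primes. Then $\g\subseteq\mathrm{End}(W)$ is de Rham. It preserves the filtration, so its weights are at most $0$, and $F_\infty/F$ is of geometric type. This applies to Kummer extensions of $F(\mu_{p^\infty})$ by elements of $F^\times$ and to division fields of abelian varieties. By \cite{De,Ki}, it applies to subquotients of sums of Tate twists of the \'etale cohomology of arbitrary varieties over $F$.

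\begin{theorem}\label{geometric}
If $F_\infty/F$ is of geometric type, then no $i\geq1$ is exceptional. Thus Theorem \ref{cokernel} and Corollary \ref{simple} bound the whole cokernel for every $i\geq1$.
\end{theorem}

\begin{proof}
Suppose that $A(F_\infty)$ is infinite. Let $\sigma\in G$ be a geometric Frobenius at a prime $u\notin S$ where (G2) holds. It acts on $V$ by $(Nu)^i$. So its eigenvalues on $\Hom(\bigwedge^2\g,V)$ have absolute value greater than $1$. But an open subgroup of $G$ acts trivially on $H^2(\g,V)$, and it contains a power of $\sigma$. Hence $H^2(\g,V)=0$.

Now let $v\in S_1$ lie above $p$, and suppose that $H^1(\g_v,V)\neq0$. Let $\h_v$, $x$ and $\Theta$ be attached to $(\g_v,\psi)$. By Lemma \ref{H1}(c), some hyperplane $\mathfrak a$ of $\h_v$ contains $[\h_v,\h_v]+\Theta\h_v$. It is an ideal of $\g_v$. The quotient $\mathfrak b=\g_v/\mathfrak a$ has a basis $x,e$ with $[x,e]=-d\psi(x)e\neq0$.

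Over a suitable finite extension $K/F_v$, the adjoint action therefore gives an exact sequence of Galois representations
\[ 0\lra\Qp(-i)\lra\mathfrak b\lra\Qp\lra0. \]
A splitting would give a nonzero central element of $\mathfrak b$, and there is none. By (G1), $\mathfrak b$ is de Rham. So its class is a nonzero element of $H^1_g(K,\Qp(-i))$. This group vanishes for $i\geq1$ by \cite[Example 3.9]{BK}, a contradiction.
\end{proof}

\section{Growth of \'etale wild kernels in $p$-adic Lie extensions}\label{sec5}

\subsection{Growth of $p^k$-ranks}

For class groups, the growth of $p$-ranks was studied by Monsky \cite{Mo} in $\Zp^d$-extensions and by Perbet \cite{Pe} in general. The next result holds for every $F_\infty$ and every $i$, exceptional or not.

\begin{theorem}\label{ranks}
Let $k\geq1$, and put $\delta_k=\dim(p^{k-1}Y/p^kY)$. Then
\[ 1+\rk_k\WK(F_n)\asymp p^{\delta_kn}. \]
\end{theorem}

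\begin{proof}
Let $Y_n=Y/(Y\cap I_nZ)$ be the image of the codescent map. The quotient $\WK(F_n)/Y_n$ is dual to $\ker r_n\subseteq H^1(G_n,A(F_\infty))$. By \eqref{finitecoh} and Lemma \ref{orders}, it has a bounded number of generators. Hence $\rk_k\WK(F_n)=\rk_kY_n+O(1)$. Now
\[ p^{k-1}Y_n/p^kY_n=(p^{k-1}Y+I_nZ)/(p^kY+I_nZ) \]
is the image of $N=p^{k-1}Y/p^kY$ in the $G_n$-coinvariants of $M=Z/p^kY$. If $N\neq0$, apply Lemma \ref{image}. If $N=0$, both sides of the claim are bounded.
\end{proof}

\begin{corollary}\label{greenberg}
Let $d\geq2$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The module $Y$ is pseudo-null.
\item[(b)] We have $\rk_1\WK(F_n)=O(p^{(d-1)n})$, and there is $k$ such that $\rk_k\WK(F_n)=O(p^{(d-2)n})$.
\end{enumerate}
They imply that $\ord_p\big(\WK(F_n)[p^n]\big)=O(p^{(d-1)n})$. If $F^\cyc\subseteq F_\infty$, and if $\mu_q\subseteq F$ or $\varphi(q)\mid i$, they are also equivalent to the pseudo-nullity of $X(F_\infty)$.
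\end{corollary}

\begin{proof}
Multiplication by $p$ shows that the $\delta_k$ do not increase with $k$. Choose $a\geq1$ such that $p^aY$ has no $p$-torsion, so that $\delta_k=\delta_{a+1}$ for $k>a$. By (D2), $\dim Y=\max(\delta_1,\dim p^aY)$. By (D3), $\dim p^aY\leq d-1$ if and only if $\delta_{a+1}\leq d-2$. So Theorem \ref{ranks} gives the equivalence. Under (b),
\[ \ord_p\big(\WK(F_n)[p^n]\big)\leq k\rk_1\WK(F_n)+n\rk_k\WK(F_n)=O(p^{(d-1)n}). \]
The last assertion follows from Subsection \ref{GC}.
\end{proof}

\begin{remark}
The criteria of \cite[Theorem 5.3 and Corollaries 5.4, 5.6]{Li} involve the order of $\WK(F_n)$, and we have not used them. They are deduced from \cite[Proposition 2.4.1]{LiK}. For $G=\Zp^{d-1}\rtimes\Zp$, possibly abelian, that proposition gives $\ord_pM_{G_n}$ the leading term $\rank_{\Zp\ps H}(M)\,np^{(d-1)n}$. For arbitrary modules this conflicts with the formula of Cuoco and Monsky. Indeed, for odd $p$ the module $M=\Zp\ps{T_1,T_2}/(T_2-T_1^2-p^2)$ has finite coinvariants and rank one over $\Zp\ps{T_1}$. Its invariants $m_0$ and $l_0$ vanish, so $\ord_pM_{G_n}=O(p^n)$ by \cite[Theorem 3.4]{CM}. This is why our criterion uses ranks.
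\end{remark}

\subsection{Growth of the whole group}

In this subsection, $d\geq2$ and $F^\cyc\subseteq F_\infty$. As in \cite[\S5]{Li}, we assume that $Y$ is finitely generated over $\Zp\ps H$, and we let $\rho$ be its rank. Then $Y$ is pseudo-null if and only if $\rho=0$ \cite[Example 2.3 and Proposition 5.4]{V2}.

For $m\geq n$, let $F_{n,m}$ be the fixed field of $G_{n,m}$. It is the compositum of $F_n$ with the $m$-th layer of $F^\cyc$. Two-parameter towers of this kind were used by Lei \cite{Le} for class groups. Put $e(n,m)=\ord_p\WK(F_{n,m})$.

\begin{theorem}\label{whole}
There is a constant $c$ such that, uniformly for $m\geq n+c$,
\[ e(n,m)=e(n,n+c)+(m-n-c)\big(\rho p^{(d-1)n}+O(p^{(d-2)n})\big). \]
In particular,
\[ e(n,2n+c)-e(n,n+c)=\rho\,np^{(d-1)n}+O(np^{(d-2)n}), \]
and $Y$ is pseudo-null if and only if the left side is $O(p^{(d-1)n})$.
\end{theorem}

\begin{proof}
Every $G_w$ has open image in $G/H$, so $P$ is finitely generated over $\Zp\ps H$. By \eqref{PTinfty}, so are $B$ and $Z$, and $\rho=\rank Z-\rank P+\rank B$. By \eqref{PT},
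\[ e(n,m)=\ord_pZ_{G_{n,m}}-\ord_pP_{G_{n,m}}+\ord_pB_{G_{n,m}}, \]
and the three groups on the right are finite. Apply Lemma \ref{step} to $Z$, $P$ and $B$, and sum over $m$.
\end{proof}

For the fields $F_n$ themselves, \cite[Propositions 5.7 and 5.9]{Li} bound only the $p^n$-torsion. At each level, the same bound holds for the whole group for most $i$.

\begin{proposition}\label{most}
Assume also that $\mu_q\subseteq F$. There is a constant $C$ such that, for all $n\geq 1$ and $t\geq0$,
\[ \ord_p\WK(F_n)\leq(n+t)\big(\rho p^{(d-1)n}+Cp^{(d-2)n}\big)+Cp^{(d-1)n} \]
for all $i\geq1$ outside a set of density at most $Cp^{-t/2}$.
\end{proposition}

\begin{proof}
Put $X_n=X(F_n^\cyc)$ and $\Gamma_n=\Gal(F_n^\cyc/F_n)$. For the extension $F_n^\cyc/F_n$, the global and local error terms in \eqref{snake} vanish. This gives Schneider's isomorphism $\WK(F_n)\cong X_n(i)_{\Gamma_n}$.

The cokernel of $X(F_\infty)_{H_n}\to X_n$ is a quotient of $H_n$, so it is generated by $d-1$ elements. By \eqref{harris}, there is a fixed $a$ such that $\ord_p(X_n/p^aX_n)=O(p^{(d-1)n})$, and such that $p^aX_n$ is generated over $\Zp$ by $\ell$ elements, with $1\leq\ell\leq\rho p^{(d-1)n}+O(p^{(d-2)n})$.

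Let $\gamma$ lift a generator of $G/H$, and put $u=\chi(\gamma)$. Lift the action of $\gamma^{p^n}$ on $p^aX_n$ to an $\ell\times\ell$ matrix over $\Zp$, with eigenvalues $\alpha_1,\dots,\alpha_\ell$. Then
\[ \ord_p\WK(F_n)\leq\ord_p(X_n/p^aX_n)+f(i),\qquad f(s)=\sum_{j=1}^{\ell}v_p(\alpha_j-u^{-sp^n}). \]
The $s\in\Zp$ with $v_p(\alpha_j-u^{-sp^n})\geq n+v_p(u-1)+k$ lie in one class modulo $p^k$. Hence
\[ \int_{\Zp}p^{v_p(\alpha_j-u^{-sp^n})/2}\,ds\leq C_1p^{n/2}, \]
with $C_1$ depending only on $u$. By the inequality of arithmetic and geometric means, the integral of $p^{f(s)/(2\ell)}$ obeys the same bound. So the set $\{s:f(s)>\ell(n+t)\}$ has measure at most $C_1p^{-t/2}$. This set is open and closed, so its measure is the density of the positive integers in it.
\end{proof}

\subsection{Small Iwasawa modules}

We return to a general $F_\infty$.

\begin{proposition}\label{small}
Let $i$ be not exceptional.
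\begin{enumerate}
\item[(a)] If $Y$ is finitely generated over $\Zp$, of rank $\lambda$, then $\coker r_n$ is bounded and $\ord_p\WK(F_n)=(\lambda+\kappa)n+O(1)$.
\item[(b)] If $d=2$, $\mu_{p^\infty}\subseteq F_\infty(\mu_p)$ and $Y$ is pseudo-null, then $\coker r_n$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $Y'=Y/Y[p^\infty]$ is finitely generated over $\Zp$; in (b) this follows from (D3). Replace $G$ by a subgroup $G_{n_0}$, $n_0\geq1$, that acts trivially on $Y'/qY'$. For $g\in G$, the operators $g^{p^n}-1$ and $p^n(g-1)$ on $Y'$ then differ by an automorphism that commutes with them. So $I_nY'=p^nI_0Y'$. Since $Y_G$ is finite by Theorem \ref{cokernel}, $I_0Y'\supseteq p^eY'$ for some $e$.

We have $I_n\subseteq\m^n$. By (D4), $Y\cap I_nZ$ lies in $\m^{n-b}Y$, whose image in $Y'$ is $p^{n-b}Y'$. If $p^a$ kills $Y[p^\infty]$, it follows that $p^{a+b+e}$ kills the group \eqref{dual}. This group has a bounded number of generators, trivially in (a) and by Theorem \ref{cokernel} in (b). So it is bounded. In (a) we also get $\ord_pY_{G_n}=\lambda n+O(1)$, and Theorem \ref{kernel} gives the formula.
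\end{proof}

Part (a) turns the bound $O(n)$ of \cite[Proposition 6.2]{Li} into an asymptotic formula.

\section{Examples}\label{sec6}

We first compute $\kappa$, assuming that $\mu_q\subseteq F$.

\begin{enumerate}
\item Let $F_\infty=F(E[p^\infty])$, where $E$ is an elliptic curve without complex multiplication. Then $\h=\mathfrak{sl}_2$ is simple. We have $d_v\geq2$ for $v\mid p$ (see \cite[\S4.4]{Li}), so the ideal $\Qp\mathcal N$ is nonzero. Thus $\kappa=0$, and $\ker r_n$ is bounded.

\item Let $F_\infty$ be the multi-False-Tate extension defined by multiplicatively independent $\alpha_1,\dots,\alpha_{d-1}\in F^\times$. By Kummer theory, $\kappa$ is the dimension of the space of $\Qp$-linear combinations of the $\alpha_j$ that vanish in $H^1(F_v,\Qp(1))$ for all $v\in S$. Such a combination has all valuations zero, so it lies in $\Qp\otimes\mathcal O_F^\times$. Thus $\ker r_n$ is bounded if $d=2$, or if Leopoldt's conjecture holds for $F$, for instance if $F/\Q$ is abelian.

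\item For $F_\infty=\widetilde F$, the integer $\kappa$ is the $\Zp$-rank of $X(F^\cyc)_{\Gal(F^\cyc/F)}$. So $\ker r_n$ is bounded if and only if the Gross--Kuz'min conjecture holds for $F$ and $p$.

\item Let $p$ be irregular, so that $X(\Q(\mu_{p^\infty}))$ has positive $\Zp$-rank $\lambda$. Let $F_\infty$ be the extension of $\Q(\mu_{p^\infty})$ cut out by its torsion-free quotient, and let $F=\Q(\mu_{p^m})$ with $m$ so large that $G$ is uniform. Then $\mathcal N=0$ and $\kappa=\lambda=d-1$. So the kernel can be unbounded.
\end{enumerate}

Next we show that the second bound in \eqref{lim} is optimal, already within Lim's families. The use of CM towers, in which one sign carries no units, follows Hachimori and Sharifi \cite{HS}.

\begin{proposition}\label{sharp}
Let $p$ be odd, $d\geq2$ and $F=\Q(\mu_p)$. There is a multi-False-Tate extension $F_\infty/F$ of dimension $d$ such that, for every $i\geq1$,
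\[ \ord_p(\coker r_n)\asymp np^{(d-2)n}. \]
\end{proposition}

\begin{proof}
Take $t\geq\max(3,d-1)$ distinct rational primes that split completely in the Hilbert class field of $F$. Let $\pi_1,\dots,\pi_t$ generate primes of $F$ above them, and put $\beta_j=\pi_j/\bar\pi_j$. Set $\alpha_j=\beta_j$ for $j\leq d-2$, and $\alpha_{d-1}=\beta_{d-1}\cdots\beta_t$. Let
\[ F_\infty=F\big(\mu_{p^\infty},\alpha_1^{1/p^\infty},\dots,\alpha_{d-1}^{1/p^\infty}\big). \]
The valuations of the $\alpha_j$ show that this extension has dimension $d$, and that each $(\pi_j)$ and $(\bar\pi_j)$ lies in $S_1$ with $d_v=2$. The upper bound is Theorem \ref{geometric}.

The field $F_\infty$ is generated by numbers all of whose conjugates have absolute value $1$. So every $F_n$ is a CM field, and complex conjugation $\tau$ acts on the groups in \eqref{snake}. Put $\epsilon=(-1)^{i+1}$, and denote $\epsilon$-eigenspaces by a superscript.

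By Tate's Euler characteristic formula and the finiteness of $H^2$, the group $H^1(G_S(F_n),\Zp(i+1))$ has rank $[F_n^+:\Q]$. Its $\tau$-invariant part has the same rank for even $i$, and rank $0$ for odd $i$. So its $\epsilon$-part is finite. That part lies in the torsion subgroup $H^0(F_n,\Qp/\Zp(i+1))$, which has $p$-exponent $n+O(1)$. By Poitou--Tate duality, $\ker g_n/C_n$ embeds $\tau$-equivariantly in $H^1(G_S(F_n),\Zp(i+1))^\vee$. Therefore
\[ \ord_pC_n\geq\ord_p(\ker g_n)^\epsilon-n-O(1). \]

Now $\tau$ interchanges the primes above $\pi_j$ with those above $\bar\pi_j$. By Lemmas \ref{subgroup}, \ref{orders}(b) and \ref{few},
\[ \ord_p(\ker g_n)^\epsilon\geq t\,p^{(d-2)n}\big(n-O(1)\big). \]
On $\h$, the operator $\Theta$ is the nonzero scalar $(1+i)\,d\chi(x)$. So $\ord_p(\ker h_n)=(d-1)n+O(1)$ by Lemmas \ref{H1}(c) and \ref{orders}(b). Then \eqref{snake} gives
\[ \ord_p(\coker r_n)\geq t\,np^{(d-2)n}-dn-O(p^{(d-2)n}). \]
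Since $t\geq3$, this proves the lower bound, including when $d=2$.
\end{proof}

Finally, the control theorem is false if the exceptional twists are not excluded.

\begin{proposition}\label{counter}
Let $p$ be any prime, and let $i,s\geq1$. There is a uniform extension $F_\infty/F$ of dimension $2$, unramified outside $p$ and containing $\mu_{p^\infty}$, such that $\coker r_n$ has $\Zp$-corank at least $s$ for every $n\geq0$.
\end{proposition}

\begin{proof}
Let $k$ be a totally imaginary field of degree at least $2s+2$ in which $p$ splits completely, for instance a compositum of imaginary quadratic fields. Let $S$ consist of the primes above $p$ and infinity, and put $\mathcal V=H^1(G_S(k),V)$. By the global Euler characteristic formula, $\dim\mathcal V\geq s+1$. By the local formula and local duality, $\dim H^1(k_v,V)=1$ for each $v\mid p$.

The space $\mathcal V$ is not a finite union of proper subspaces. So there is a nonzero $\xi\in\mathcal V$ with $\xi_v\neq0$ at each $v\mid p$ where localization is not the zero map. Then $\eta_v\in\Qp\xi_v$ for all $\eta\in\mathcal V$ and all $v\mid p$.

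Put $K=k(\mu_{p^\infty})$ and $F=k(\mu_q)$. Since $H^1(\Gal(K/k),V)=0$, restriction embeds $\mathcal V$ in $\Hom_{\Gal(K/k)}(G_S(K),V)$. Let $F_\infty$ be the fixed field of the kernel of $\xi|_K$. It is Galois over $k$, and
\[ G=\Gal(F_\infty/F)\cong\Zp(-i)\rtimes\Gal(K/F). \]
This group is uniform, because $\chi(G)\subseteq1+q\Zp$.

Let $\eta\in\mathcal V$. Its restriction to $F_\infty$ is a $G$-equivariant homomorphism $G_S(F_\infty)\to V$. It vanishes on every decomposition group above $p$, because $\xi$ does and $\eta_v\in\Qp\xi_v$. It is zero only if $\eta|_K$ factors through $\Gal(F_\infty/K)\cong\Zp$, that is, only if $\eta\in\Qp\xi$. So these restrictions form a $\Qp$-vector space of dimension at least $s$. Composing them with $V\to A$ maps this space into $R_i(F_\infty)^G$, and the kernel of that map is a lattice. Hence $R_i(F_\infty)^{G_n}$ contains $(\Qp/\Zp)^s$ for every $n$, whereas $R_i(F_n)$ is finite.
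\end{proof}

\end{document}
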